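\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Branched coverings of links and shadow cocycle invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K12; 57M12; 57K45; 20J06}
\keywords{quandle homology, group homology, branched covering, Dijkgraaf--Witten invariant}

\begin{abstract}
Kabaya showed, under an assumption on the centralizer of an element $h$ of a group $G$, that the quandle cycle of a knot diagram shadow colored by the conjugacy class of $h$ determines the class of a cyclic branched covering in $H_3(G)$. We find the exact condition for this conclusion. With no such assumption, we construct an explicit group cycle for any finite covering of $S^n$ branched along a link, from a diagram whose regions are colored by group elements. For $n=3$, the value of a group cohomology class on this cycle is given by a quandle $3$-cocycle if and only if a transfer of the class vanishes on the point stabilizers in the associated group. This condition is sufficient for every $n$, and we also find the exact condition for surface links and divisible coefficients. When the condition for $n=3$ fails for a finite simple quandle, the Dijkgraaf--Witten state sum is not even a polynomial in the shadow cocycle invariants of finite connected quandles.
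\end{abstract}

\maketitle

\section{Introduction}
Quandles \cite{joyce} axiomatize conjugation in a group. Their homology theory \cite{CJKLS} yields invariants of knots and knotted surfaces which are computed from colored diagrams. These cocycle invariants were modeled on the Dijkgraaf--Witten invariants \cite{DW}, which are computed from group cocycles. In some cases branched coverings turn the analogy into an identity. Our purpose is to determine when they do.

Let $G$ be a group, let $h\in G$ satisfy $h^l=1$, and let $X=\Conj(h)$ be its conjugacy class. An $X$-coloring $\cA$ of a knot gives a representation of the fundamental group of the $l$-fold cyclic branched covering $\widehat C_l$, and hence a class $\Theta(\cA)\in H_3(G)$. Coloring the regions of the diagram by $X$ as well, we get a shadow coloring $\cS$ and a quandle cycle $C(\cS)$. Using the chain map of \cite{IK}, Kabaya \cite[Theorem 9.1]{kabaya} constructed from $C(\cS)$ a group cycle representing $\Theta(\cA)$. Dually, he constructed quandle cocycles from group cocycles. He assumed that the centralizer $Z(h)$ is abelian and that a certain class in $H^2_Q(X;Z(h))$ vanishes.

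The closest later results are due to Nosaka. For a connected quandle of type $l$, he showed that the class of $\widehat C_l$ defines a homomorphism on the second homotopy group of the rack space \cite{nosaka1}. For finite connected $X$, he expressed an equivariant part of the Dijkgraaf--Witten invariant of $\widehat C_l$ as a shadow cocycle invariant \cite[Theorem 2.16]{nosaka2}. There the coefficients have no $l$-torsion, and the third cohomology of $X$ is assumed to surject onto that of its universal covering quandle. He also pointed out that the conclusion fails for some symplectic quandles. Four-fold simple branched coverings of $S^3$ were treated by Hatakenaka \cite{hatakenaka} and by Hatakenaka and Nosaka \cite{HN}. The latter paper also identifies a shadow cocycle invariant of a dihedral quandle with a full Dijkgraaf--Witten invariant of $\widehat C_2$.

In this paper we first remove the assumption by coloring the regions with elements of a group. We give an explicit chain map which sends $C(\cS)$ to a cycle representing $\Theta(\cA)$ (Theorem \ref{thm:cycle}). It applies to every quandle, to every finite branched covering, cyclic or not, and to links in $S^n$ for every $n\ge3$.

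Then we decide when region colors in $X$, or in any other $X$-set, are enough. In the setting above the answer is as follows (Theorem \ref{thm:main} and Corollary \ref{cor:conj}). Let $\eta:G_X\to G$ be the natural homomorphism from the associated group, and put $Z_h=\eta^{-1}(Z(h))$. For any abelian group $A$ and any $\alpha\in H^3(G;A)$, there is a quandle $3$-cocycle $\psi$ with $\psi(C(\cS))=\langle\alpha,\Theta(\cA)\rangle$ for all shadow colored links \emph{if and only if}
\begin{equation}\label{eq:intro}
l\cdot\eta^*\alpha=0\quad\text{in } H^3(Z_h;A).
\end{equation}
For finite connected $X$ the same holds with knots in place of links. Dually, the shadow class determines $\Theta(\cA)$ exactly up to the subgroup $l\cdot\eta_*H_3(Z_h)$. The analogue of (\ref{eq:intro}) is sufficient in every dimension (Theorem \ref{thm:cocycle}). For surface links and divisible coefficients we again find a necessary and sufficient condition (Theorem \ref{thm:surface}). For $n\geq5$ we describe the indeterminacy in terms of a Hurewicz image, which we do not compute.

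Finally we turn to state sums. For every finite group and all $l$ and $n$, the full Dijkgraaf--Witten invariant of $\widehat C_l$ is a cocycle invariant of a finite quandle with region colors in a finite group. For abelian groups it is an ordinary shadow cocycle invariant (Theorem \ref{thm:DW}). One might hope to avoid the obstruction by summing over colorings or by changing the quandle. For simple quandles this is impossible: if the obstruction is non-zero, the state sum is not a polynomial in the shadow cocycle invariants of finite connected quandles (Theorem \ref{thm:statesum}). An example shows that simplicity cannot be dropped from this last statement.

This paper is organized as follows. Section \ref{sec:homology} reviews the two homology theories and colored diagrams. In Section \ref{sec:covering} we describe branched coverings algebraically and define the chain map, and in Section \ref{sec:cycle} we prove that it computes $\Theta(\cA)$. Quandle cocycles are constructed in Section \ref{sec:cocycles}. The obstruction is studied in Section \ref{sec:obstruction}, and state sums in Section \ref{sec:DW}.

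\section{Group homology and quandle homology}
\label{sec:homology}
We refer to \cite{brown} for group homology and to \cite{FRS} for rack spaces and diagrams.

\subsection{Group homology}
For a non-empty set $V$, let $C_k(V)$ be the free abelian group on $V^{k+1}$ modulo the tuples with two equal adjacent entries. The boundary is $\partial(v_0,\dots,v_k)=\sum_i(-1)^i(v_0,\dots,\widehat{v_i},\dots,v_k)$. We write $(v,u)$ for the chain obtained by putting $v$ in front of every tuple of a chain $u$. Then $\partial(v,u)=u-(v,\partial u)$ if $\deg u>0$.

If a group $G$ acts freely on $V$ from the left, then $C_*(V)$ is a free resolution of $\Z$. So $\Z\otimes_GC_*(V)$ computes $H_*(G)$. Any $G$-map $V\to G$ converts its chains into the usual homogeneous chains of $G$.

\subsection{Quandle homology}
A \emph{quandle} is a set $X$ with an operation $*$ such that $x*x=x$, each map $x\mapsto x*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$. The \emph{associated group} $G_X=\langle x\in X\mid y^{-1}xy=x*y\rangle$ acts on $X$ from the right. We write this action as $x*g$, and call $X$ \emph{connected} if it is transitive. Let $\deg:G_X\to\Z$ be the homomorphism which sends every $x\in X$ to $1$.

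Let $Y$ be a right $G_X$-set. We denote the stabilizer of $y\in Y$ by $Z_y$. Let $C^R_m(X;Y)$ be the free abelian group on $Y\times X^m$, with $\partial=\sum_{i=1}^m(-1)^i(d_i^0-d_i^1)$, where
\begin{align*}
d_i^0(y;x_1,\dots,x_m)&=(y;x_1,\dots,x_{i-1},x_{i+1},\dots,x_m),\\
d_i^1(y;x_1,\dots,x_m)&=(yx_i;x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_m).
\end{align*}
The \emph{degenerate} generators, those with $x_i=x_{i+1}$ for some $i$, span a subcomplex, and $C^Q_*(X;Y)$ is the quotient. Cocycles of these two complexes are called \emph{rack cocycles} and \emph{quandle cocycles with region colors in $Y$}. An \emph{ordinary quandle $(m+1)$-cocycle} in the sense of \cite{CJKLS} is the same as a cocycle on $C^Q_m(X;X)$ which also vanishes when $y=x_1$. We put $R_*=C^R_*(X;G_X)$. This is a complex of free left $G_X$-modules, and $C^R_*(X;Y)=\Z[Y]\otimes_{G_X}R_*$.

The complex $C^R_*(X;Y)$ is the cellular chain complex of the \emph{rack space} $B_YX$. Its points are words $[y;(x_1,t_1)\cdots(x_m,t_m)]$ with $t_i\in[0,1]$. A letter with $t_i=0$ or $t_i=1$ may be removed according to the rule $d_i^0$ or $d_i^1$. We write $BX$ when $Y$ is a point. Then $\pi_1(BX)=G_X$, and $B_YX\to BX$ is the covering with fiber $Y$.

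Fix a $K(G_X,1)$-complex $K$ obtained from $BX$ by attaching cells of dimension at least $3$. Let $K_Y\supset B_YX$ be its covering with fiber $Y$. The cellular chain complex $W_*$ of $K_{G_X}$ is a free resolution which contains $R_*$.

\subsection{Prisms}
Let $V$ be a right $G_X$-set, and let $G_X$ act diagonally on $C_*(V)$. For $x\in X$ define an operator $s_x$, written on the right, by
\[
(v_0,\dots,v_k)s_x=\sum_{j=0}^k(-1)^{k-j}(v_0,\dots,v_j,v_jx,\dots,v_kx).
\]
\begin{lemma}
For $u\in C_k(V)$, $x\in X$ and $g\in G_X$, we have
\begin{gather}
\partial(us_x)=(\partial u)s_x+(-1)^k(ux-u),\qquad (us_x)g=(ug)s_{x*g},\label{eq:prism}\\
us_xs_x=0.\label{eq:square}
\end{gather}
\end{lemma}
\begin{proof}
The first identity is the boundary formula for the standard triangulation of $\Delta^k\times[0,1]$. The second follows from $xg=g(x*g)$. The chain $(v_0,\dots,v_k)s_xs_x$ is the shuffle triangulation of $\Delta^k\times[0,1]\times[0,1]$ with the vertex $(i,a,b)$ labeled by $v_ix^{a+b}$. Exchanging the last two factors pairs off simplices with equal labels and opposite signs.
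\end{proof}

The identities (\ref{eq:prism}) also hold in $C^R_*(X;Y)$, where $s_x$ appends $x$ and $G_X$ acts diagonally. Hence
\[
c:R_*\to C_*(G_X),\qquad c(g;x_1,\dots,x_m)=(g)s_{x_1}\cdots s_{x_m}
\]
is a chain map of left $G_X$-modules, and it vanishes on degenerate generators. This is the homogeneous form of the map in \cite[\S 8.4]{kabaya}. Since $C_*(G_X)$ is acyclic, we can extend it to a $G_X$-chain map $c:W_*\to C_*(G_X)$.

\subsection{Colored diagrams}
\label{subsec:diagram}
Let $n\geq3$. A \emph{link} is a closed oriented smooth submanifold $L$ of codimension two in $S^n=\R^n\cup\{\infty\}$. We take $\infty$ as the base point. By the compression theorem \cite{RS}, we may isotope $L$ into $\R^{n-1}\times(0,\infty)$ so that its projection to $\R^{n-1}$ is a self-transverse immersion. This gives a \emph{diagram}. Let $\nu$ be the unit normal field of the projection for which a loop that descends from $\infty$, passes under one sheet in the direction $\nu$ and ascends again is a positive meridian.

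An \emph{$X$-coloring} $\cA$ labels the sheets so that a color $x$ changes to $x*x'$ on passing under a sheet colored $x'$ in its normal direction. It determines a homomorphism $\rho:\pi_1(S^n-L)\to G_X$. A \emph{region coloring} labels the regions by $Y$ so that $y$ changes to $yx$ on crossing a sheet colored $x$ in its normal direction. It is determined by the \emph{outer color}, at $\infty$, which is arbitrary. The pair of colorings is a \emph{shadow coloring} $\cS$.

At an $(n-1)$-fold point, number the sheets from the bottom to the top. Let $y$ be the color of the region on the negative side of all of them, and let $x_i$ be the color of the $i$-th sheet along this region. Let $\epsilon$ be the sign of $\det(\nu_1,\dots,\nu_{n-1})$. The sum
\[
C(\cS)=\sum\epsilon\,(y;x_1,\dots,x_{n-1})\in C^R_{n-1}(X;Y)
\]
over these points is the usual shadow cycle, up to an overall sign depending on conventions.

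Choose a thin tube $[0,1]^2\times L\subset\R^n$, embedded by
\[
(t,t',q)\mapsto q+\varepsilon(t-\tfrac12)\nu(q)+\varepsilon(t'-\tfrac12)(0,\dots,0,1).
\]
A vertical line meets the tube in $m\le n-1$ segments $\{t_i\}\times[0,1]\times\{q_i\}$, numbered upwards. They belong to $m$ sheets whose projections cross nearby. Let $x_i$ be the color of the $i$-th of these sheets on the negative side of the higher ones. The word
\begin{equation}\label{eq:word}
(x_1,t_1)\cdots(x_m,t_m)
\end{equation}
defines a continuous map $f:S^{n-1}=\R^{n-1}\cup\{\infty\}\to BX$. A region coloring is a lift of $f$ to $B_YX$, and this lift sends $[S^{n-1}]$ to $[C(\cS)]$. We will use the theorem of Fenn, Rourke and Sanderson \cite[\S3]{FRS} that \emph{every element of $\pi_{n-1}(BX)$ is represented by the map $f$ of some colored diagram}.

Let $D_\pm\subset S^n$ be the upper and the lower ball. We orient $S^n$ so that $\partial D_-=S^{n-1}$.

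\section{Branched coverings}
\label{sec:covering}
\subsection{Covering data}
\begin{definition}
A \emph{covering datum} for a quandle $X$ and a group $G$ is a non-empty set $E$ with a free left $G$-action having finitely many orbits, and a commuting right $G_X$-action, such that
\begin{equation}\label{eq:datum}
ex^k=ge\quad(e\in E,\ x\in X,\ k\in\Z,\ g\in G)\quad\Longrightarrow\quad g=1.
\end{equation}
\end{definition}

Given a coloring $\cA$ of $L$, form the covering of $S^n-L$ with fiber $E$ and monodromy $\rho$. By (\ref{eq:datum}) the orbits of a meridian on $E$ are finite, so the covering extends to a branched covering $\widetilde M\to S^n$. Again by (\ref{eq:datum}), $G$ acts freely on $\widetilde M$. Thus $M=G\backslash\widetilde M$ is a closed oriented manifold, finitely branched over $S^n$, which carries a principal $G$-bundle. Let
\[
\Theta(\cA)\in H_n(G)
\]
be the image of $[M]$ under the classifying map.

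\begin{example}\label{ex:cyclic}
Let $\eta:G_X\to G$ be a homomorphism with $\eta(x)^l=1$ for all $x\in X$. Put $E=G\times\Z/l$ and $(g,k)x=(g\eta(x),k+1)$. Then $M$ is the $l$-fold cyclic branched covering $\widehat C_l$, with the representation induced by $\eta\rho$. For $X=\Conj(h)$ and $n=3$, $\Theta(\cA)$ is the class studied in \cite{kabaya}. The class studied in \cite{nosaka2}, for a connected quandle of type $l$, comes from $G=\ker(\deg)$ and $E=G_X/\langle x^l\rangle$.
\end{example}

\begin{example}
Let $E=G\times\{1,\dots,d\}$. Let $X$ be the conjugation quandle of all $G$-equivariant permutations $x$ of $E$ satisfying (\ref{eq:datum}). Taking monodromy shows that every principal $G$-bundle on every $d$-fold covering of $S^n$ branched along a link comes from an $X$-coloring.
\end{example}

\subsection{The chain map}
From now on we fix a covering datum $E$. Let $\widehat E$ be the set of pairs $[e,x]=(x,e\langle x\rangle)$ consisting of an element of $X$ and one of its orbits in $E$. We think of such an orbit as a polygon and of $[e,x]$ as its center. The group $G$ acts freely on $\widehat E$ by (\ref{eq:datum}), and $G_X$ acts by $[e,x]g=[eg,x*g]$. Put
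\[
V=E\sqcup\widehat E,\qquad \overline C_*=\Z\otimes_GC_*(V).
\]
The complex $\overline C_*$ computes $H_*(G)$, and it inherits the operators $s_x$.

Below, $\sum_e$ denotes a sum over representatives of $G\backslash E$. The \emph{transfer}
\[
\tr:C_*(G_X)\to\overline C_*,\qquad \tr(g_0,\dots,g_m)=\sum_e(eg_0,\dots,eg_m)
\]
is a chain map which is invariant under left translation. It induces $\tr_*:H_*(G_X)\to H_*(G)$ and $\tr^*:H^*(G;A)\to H^*(G_X;A)$. In the first datum of Example \ref{ex:cyclic}, the projection $E\to G$ shows that $\tr_*=l\eta_*$ and $\tr^*=l\eta^*$.

Define $T:C^R_m(X;Y)\to\overline C_{m+1}$ to be zero for $m=0$, and otherwise by
\[
T(y;x_1,\dots,x_m)=\tau_{x_1}s_{x_2}\cdots s_{x_m},\qquad \tau_x=\sum_e([e,x],e,ex).
\]
It does not depend on the region color $y$.

\begin{lemma}\label{lem:T}
The map $T$ vanishes on degenerate generators, and $\partial T+T\partial=\tr c$ in positive degrees.
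\end{lemma}
\begin{proof}
For $o=[e,x]$ we have $ox=o$, so
\[
(o,e,ex)s_x=(o,o,ex,ex^2)-(o,e,ex,ex^2)+(o,e,ex,ex^2)=0.
\]
Together with (\ref{eq:square}), this proves the first assertion. Since $x$ permutes $G\backslash E$ and $[ex,x]=[e,x]$, we have $\partial\tau_x=\sum_e(e,ex)$. Also $\tau_xg=\tau_{x*g}$. For a generator $u$ of degree $m$, repeated use of (\ref{eq:prism}) now gives
\[
\partial Tu=\tr c(u)-\sum_{i=2}^m(-1)^i(Td_i^0u-Td_i^1u).
\]
The last sum is $T\partial u$, because $Td_1^0=Td_1^1$.
\end{proof}

In the cyclic case, a similar homotopy was used by Nosaka \cite[\S3]{nosaka3} to annihilate the map from rack homology to group homology. He triangulates the polygon from one of its vertices. Triangulating it from the center makes $T$ vanish on degenerate generators, and works for any covering.

We now define
\[
\Psi:R_m\to\overline C_{m+1},\qquad \Psi(u)=\tr(1,c(u))-T(u).
\]
By Lemma \ref{lem:T}, $\partial\Psi=-\Psi\partial$ in positive degrees, and $\Psi$ vanishes on degenerate generators. For example, with $o=[e,x]$,
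\[
\begin{split}
\Psi(g;x,y)=\sum_e\bigl(&(e,eg,egx,egxy)-(e,eg,egy,egxy)\\
&-(o,oy,ey,exy)+(o,e,ey,exy)-(o,e,ex,exy)\bigr).
\end{split}
\]
In every degree, $\Psi$ depends on the region color $g$ only through its action on $E$.

\section{Cycle represented by a branched covering}
\label{sec:cycle}

\begin{theorem}\label{thm:cycle}
Let $n\ge3$, and let $\cA$ be an $X$-coloring of a link in $S^n$. Extend it to a shadow coloring $\cS$ with region colors in $G_X$, and put $z=C(\cS)$. Then $\Psi(z)$ is a cycle representing $\Theta(\cA)$. More generally, so is $\tr(b)-T(z)$ for any $b\in C_n(G_X)$ with $\partial b=c(z)$.
\end{theorem}

We will pull $M$ back from a branched covering of a fixed space $U$. This space is a variant of Brand's classifying space \cite{brand}. A related space is used in \cite{nosaka4} to model rack spaces.

\begin{proof}
Two choices of $b$ differ by a boundary. So it suffices to treat $b=c(w)$, where $w\in W_n$ satisfies $\partial w=z$. Let $\bar w$ and $\bar z$ be the images of $w$ and $z$ in the cellular chain complex of $K$.

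\emph{Step 1. The space $U$.} Identify $\partial D^2$ with $[0,1]/(0\sim1)$. Let $U$ be obtained from $K$ by attaching $D^2\times B_XX$ along the map
\[
(t,[x;(x_2,t_2)\cdots(x_m,t_m)])\longmapsto[(x,t)(x_2,t_2)\cdots(x_m,t_m)]\in BX.
\]
This map is well defined and cellular. Let $U_0\subset U$ be the union of $BX$ and $D^2\times B_XX$. Write $D(x_1,\dots,x_m)$ for the cell $D^2\times(x_1;x_2,\dots,x_m)$. For every cellular chain $u$ of $BX$ of positive degree, we have $\partial Du=u-D\partial u$. A cycle $u+Dv$ of $U_0$ of positive degree has $v=-\partial u$, so it equals $\partial Du$. Hence $U_0$ is acyclic, and
\begin{equation}\label{eq:excision}
H_n(U)\cong H_n(U,U_0)\cong H_n(K,BX).
\end{equation}

\emph{Step 2. A map $\Phi:S^n\to U$.} Let $\kappa:[0,1]^2\to D^2$ send the bottom side around $\partial D^2$ by $(t,0)\mapsto t$ and collapse the other three sides. We take it to be a homeomorphism on the interior which sends the center to $0$.

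Consider a point of $D_+$ whose vertical line has the word (\ref{eq:word}). If the point is outside the tube, let $\Phi$ send it to the subword formed by the segments above it. If it is the point $(t_i,t',q_i)$ of the $i$-th segment, let $\Phi$ send it to
\[
\bigl(\kappa(t_i,t'),\,[x_i;(x_{i+1},t_{i+1})\cdots(x_m,t_m)]\bigr)\in D^2\times B_XX.
\]
On the bottom face of the tube this is attached to the subword starting at the $i$-th letter. On the other three faces it is attached to the subword starting at the $(i+1)$-th letter. So $\Phi:D_+\to U_0$ is continuous. It restricts to $f$ on $S^{n-1}$. Since $K$ is aspherical, we can extend it by a map $D_-\to K$.

Under (\ref{eq:excision}), the class $\Phi_*[S^n]$ corresponds to $\Phi_*[D_-,S^{n-1}]$. Lift $\Phi|_{D_-}$ to the contractible space $K_{G_X}$, extending the lift of $f$ given by $\cS$. The lift represents a class in $H_n(K_{G_X},B_{G_X}X)$ with boundary $[z]$, and $[w]$ is the only such class. Therefore
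\begin{equation}\label{eq:PT}
\Phi_*[S^n]=[\bar w-D\bar z].
\end{equation}

\emph{Step 3. A branched covering of $U$.} The covering $K_E\to K$ extends radially over $(D^2-\{0\})\times B_XX$. Over each punctured disk it is a disjoint union of finite cyclic coverings. Filling in their centers, we obtain a free $G$-complex $\widetilde U$ and a finite branched covering $p:G\backslash\widetilde U\to U$. Let $p^!$ be the chain map which sends a cell of $U$ to the sum of the cells above it. Here each disk over $D^2$ is counted once.

The map $\Phi$ sends the Wirtinger generator of a sheet colored $x$ to the edge $(x)$. So it induces $\rho$ on the link exterior, and it pulls $\widetilde U$ back to $\widetilde M$. Let $\widehat\Phi:M\to G\backslash\widetilde U$ be the resulting map. We claim that
\begin{equation}\label{eq:natural}
\widehat\Phi_*[M]=p^!\Phi_*[S^n].
\end{equation}
On the tube, $\Phi=(\kappa,\varphi)$ for some $\varphi:[0,1]^2\times L\to B_XX$. Homotope $\varphi$ to a map which depends only on the point of $L$ and is cellular for a triangulation of $L$. Extend the homotopy over the exterior with values in $K$. Replace the exterior, relative to its boundary, by a homotopy equivalent cell complex, and make $\Phi$ cellular there. These operations lift to the branched coverings. Now $\widehat\Phi$ maps the sheets over a point of the exterior bijectively, and likewise the disks over a normal disk. So the cellular chain maps commute with summing over the cells above a given cell. In $M$, this summation sends $[S^n]$ to $[M]$, because on the exterior relative to its boundary it is the ordinary transfer. This proves (\ref{eq:natural}).

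\emph{Step 4. The classifying map.} The homomorphism $H_*(G\backslash\widetilde U)\to H_*(G)$ is induced by any augmentation preserving $G$-chain map $\mu$ from the cellular chains of $\widetilde U$ to $C_*(V)$. These chains consist of $\Z[E]\otimes_{G_X}W_*$ and the span of the cells over the $D(x_1,\dots,x_m)$.

The latter cells are indexed by the orbits $o\in\widehat E$ of $x_1$. Each is the product of a polygon $D_o$ and a cube, and we denote it by $D_os_{x_2}\cdots s_{x_m}$. Its boundary is given by (\ref{eq:prism}), with $D_og=D_{og}$ and $\partial D_o=\sum_{e\in o}(e;x_1)$. Put
\[
\mu(e\otimes u)=e\,c(u),\qquad
\mu(D_os_{x_2}\cdots s_{x_m})=\sum_{e\in o}(o,e,ex_1)s_{x_2}\cdots s_{x_m},
\]
where $e(g_0,\dots,g_k)=(eg_0,\dots,eg_k)$. The first formula defines a chain map over $K$. Over $U_0$, the map $\mu$ commutes with the operators $s_x$ and with the right action, and $\partial\mu(D_o)=\sum_{e\in o}(e,ex_1)=\mu(\partial D_o)$. So $\mu$ is a chain map by (\ref{eq:prism}).

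We have $\mu p^!(\bar w)=\tr c(w)$. By (\ref{eq:datum}), the union of a set of representatives modulo $G$ of the orbits of $x_1$ is a set of representatives of $G\backslash E$. Hence $\mu p^!(D\bar z)=T(z)$. The theorem follows from (\ref{eq:PT}) and (\ref{eq:natural}).
\end{proof}

\section{Construction of quandle cocycles}
\label{sec:cocycles}
Let $A$ be an abelian group and $\alpha\in H^n(G;A)$. We represent $\alpha$ by a cocycle $a:\overline C_n\to A$. We say that a cocycle $\psi$ on $C^R_{n-1}(X;Y)$ \emph{computes} $\alpha$ if
\[
\psi(C(\cS))=\langle\alpha,\Theta(\cA)\rangle
\]
for every link diagram and every shadow coloring $\cS$ with region colors in $Y$. By Theorem \ref{thm:cycle}, the quandle cocycle $a\Psi$ computes $\alpha$. Its region colors may be taken in the image of $G_X$ in the permutation group of $E$, which is finite if $G$ is finite. For other region colors we have the following.

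\begin{theorem}\label{thm:cocycle}
Let $n\geq3$. Suppose that $\tr^*\alpha$ restricts to zero in $H^n(Z_y;A)$ for every $y\in Y$. Then $\alpha$ is computed by a quandle cocycle with region colors in $Y$. If $Y$ is a union of orbits of $X$, we may take the restriction of an ordinary quandle $n$-cocycle of $X$.
\end{theorem}
\begin{proof}
The complex $\Z[Y]\otimes_{G_X}C_*(G_X)$ is the direct sum of the complexes $\Z\otimes_{Z_y}C_*(G_X)$, one for each orbit. So the hypothesis gives an $(n-1)$-cochain $\beta$ on it with $\beta(y\otimes\partial b)=a(\tr b)$ for all $y\in Y$ and $b\in C_n(G_X)$. Define
\[
\psi(y\otimes u)=\beta(y\otimes c(u))-a(Tu)\qquad(u\in R_{n-1}).
\]
This vanishes on degenerate generators. For $u\in R_n$, Lemma \ref{lem:T} gives
\[
\psi(y\otimes\partial u)=a(\tr c(u)-T\partial u)=a(\partial Tu)=0.
\]
A shadow cycle has the form $y\otimes z$, with $z$ as in Theorem \ref{thm:cycle}. If $\partial b=c(z)$, then $\psi(y\otimes z)=a(\tr b-Tz)=\langle\alpha,\Theta(\cA)\rangle$. For the last assertion, extend $\psi$ by zero to the other orbits and apply the next lemma.
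\end{proof}

\begin{lemma}\label{lem:ordinary}
Let $\psi$ be a cocycle on $C^Q_m(X;X)$, with $m\ge2$. Then
\[
\psi'(y,x_1,\dots,x_m)=\psi(y;x_1,\dots,x_m)+\sum_{i=1}^m(-1)^i\psi(y;y,x_1,\dots,\widehat{x_i},\dots,x_m)
\]
is an ordinary quandle $(m+1)$-cocycle with the same values on shadow cycles.
\end{lemma}
\begin{proof}
Put $r=\sum_i(-1)^{i-1}d_i^0$ (compare the shifting map of \cite{HT}) and $\sigma(y;x_1,\dots,x_k)=(y;y,x_1,\dots,x_k)$. Both operators anticommute with $\partial$ and preserve the degenerate subcomplex. So $\psi'=\psi-\psi\sigma r$ is a cocycle on $C^Q_m(X;X)$. Since $r\sigma=1-\sigma r$ and the image of $\sigma^2$ is degenerate, we have $\psi'\sigma=0$. Thus $\psi'$ is an ordinary quandle cocycle.

Let $\Lambda:R_*\to R_*$ multiply $(g;x_1,\dots,x_k)$ by $\deg g$. Then $\partial\Lambda-\Lambda\partial=\sum_i(-1)^id_i^1=-r-\partial$. Hence $rz=-\partial\Lambda z$ for every cycle $z\in R_m$, and $\psi\sigma r(y\otimes z)=0$.
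\end{proof}

\begin{remark}\label{rem:kabaya}
Let $X=\Conj(h)\subset G$ with $h^l=1$. Kabaya's assumption provides a map $s:X\to G$ with $s(x)^{-1}hs(x)=x$ and $s(x*y)=h^{-1}s(x)y$ \cite[Lemma 8.3]{kabaya}. Then $s(x*g)=h^{-\deg g}s(x)\eta(g)$ for $g\in G_X$, so $\eta(Z_x)=\langle x\rangle$. The cohomology of this cyclic group is annihilated by $l$ in positive degrees. Thus his assumption implies the hypothesis of Theorem \ref{thm:cocycle} for $Y=X$ and for all $n$ and $\alpha$.
\end{remark}

\section{The obstruction}
\label{sec:obstruction}
\subsection{The indeterminacy}
In this subsection $Y$ is a single orbit and $y\in Y$, so that $K_Y$ is a $K(Z_y,1)$. Consider the exact sequence
\[
H_n(Z_y)\xrightarrow{\ i\ }H_n(K_Y,B_YX)\xrightarrow{\ \partial\ }H^R_{n-1}(X;Y).
\]
Let $\Sigma_n\subset H_n(K_Y,B_YX)$ be the Hurewicz image of $\pi_n(K_Y,B_YX)\cong\pi_{n-1}(BX)$, and put $P_n=i^{-1}(\Sigma_n)$. Let $k\in H^3(Z_y;\pi_2(BX))$ be the restriction of the first Postnikov invariant of $BX$.

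\begin{proposition}\label{prop:indeterminacy}
The classes $\Theta(\cA)$ of the shadow colored diagrams with $[C(\cS)]=0$ in $H^R_{n-1}(X;Y)$ form exactly the subgroup $\tr_*P_n$ of $H_n(G)$. Moreover,
\[
P_3=H_3(Z_y),\qquad P_4=\ker\bigl(k\cap{}:H_4(Z_y)\to H_1(Z_y;\pi_2(BX))\bigr).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:T}, the formula $\theta[w]=[\tr c(w)-T\partial w]$ defines a homomorphism $\theta:H_n(K_Y,B_YX)\to H_n(G)$, and $\theta i=\tr_*$. The lift of $f$ given by a shadow coloring determines an element $\xi\in\Sigma_n$ with $\partial\xi=[C(\cS)]$. By Theorem \ref{thm:cycle}, $\theta\xi=\Theta(\cA)$. Every element of $\Sigma_n$ arises in this way, by \S\ref{subsec:diagram}. Since $\Sigma_n\cap\ker\partial=i(P_n)$, the first assertion follows.

The pair $(K_Y,B_YX)$ is $2$-connected. So $\Sigma_3=H_3(K_Y,B_YX)$ by the relative Hurewicz theorem.

The free complex $W_*/R_*$ has no homology below degree $3$. Its homology is $\pi_2(BX)$ in degree $3$ and $H_3(B_{G_X}X)$ in degree $4$. The universal coefficient spectral sequence therefore gives an exact sequence
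\[
H_3(B_{G_X}X)\to H_4(K_Y,B_YX)\to H_1(Z_y;\pi_2(BX))\to0.
\]
Since $B_{G_X}X$ is simply connected, its Hurewicz map is onto in degree $3$. So the first map has image $\Sigma_4$. Up to sign, the second map is the cap product with the fundamental class in $H^3(K_Y,B_YX;\pi_2(BX))$, whose image in $H^3(Z_y;\pi_2(BX))$ is $k$. This gives $P_4$.
\end{proof}

\subsection{Classical links}
\begin{lemma}\label{lem:knot}
Let $X$ be finitely generated and connected, and let $n=3$. Every shadow cycle of a link diagram with region colors in $G_X$ is also a shadow cycle of a knot diagram.
\end{lemma}
\begin{proof}
Add disjoint small circles colored by a finite generating set. Take arcs $\gamma,\gamma'$ on different components, with colors $x,x'$. Write $x'=x*g$, where $g$ is a word in the generators. By Reidemeister moves of type II, push a finger of $\gamma$ under arcs carrying the letters of $g$, in the order and the directions which $g$ prescribes, and over everything else. The tip of the finger then has color $x'$. Bring it next to $\gamma'$, on the side where the orientations permit a saddle move, and perform this move. The cycle does not change, the generators still occur as colors, and the number of components drops by one. Now repeat.
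\end{proof}

\begin{theorem}\label{thm:main}
Let $E$ be a covering datum for a quandle $X$ and a group $G$, and let $Y$ be a right $G_X$-set. For any abelian group $A$ and any $\alpha\in H^3(G;A)$, the following are equivalent.
\begin{enumerate}
\item The class $\tr^*\alpha$ restricts to zero in $H^3(Z_y;A)$ for every $y\in Y$.
\item A quandle cocycle with region colors in $Y$ computes $\alpha$.
\item A rack cocycle with region colors in $Y$ computes $\alpha$.
\end{enumerate}
If $Y=X$, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] An ordinary quandle $3$-cocycle of $X$ computes $\alpha$.
\end{enumerate}
Furthermore, let $\cS,\cS'$ range over the shadow colored diagrams with outer color $y$ and with the same class in $H^Q_2(X;Y)$. Then the differences $\Theta(\cA)-\Theta(\cA')$ form exactly the subgroup $\tr_*H_3(Z_y)$. For $Y=X$ we may use $H_3^Q(X)$ in place of $H_2^Q(X;X)$.

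If $X$ is finitely generated and connected, all these statements remain true when only knots are considered.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:cocycle}, (1) implies (2) and (4). Each of these implies (3).

Suppose that a rack cocycle $\psi$ computes $\alpha$. We may restrict it to one orbit, so let $Y=yG_X$. The $2$-skeleton of $K_Y$ lies in $B_YX$. Hence $\psi+aT$ is a $2$-cochain on $K_Y$, and every $3$-cell $w$ of $K_Y$ is a relative cycle. As in the proof of Proposition \ref{prop:indeterminacy}, $[w]$ comes from a shadow colored diagram. So
\[
\psi(\partial w)=\langle\alpha,\theta[w]\rangle=a(\tr c(w))-a(T\partial w).
\]
Thus $a\circ\tr c$ is the coboundary of $\psi+aT$ on $K_Y=K(Z_y,1)$. This proves (1).

By Proposition \ref{prop:indeterminacy}, every element of $\tr_*H_3(Z_y)$ occurs as a difference, with $\cS'$ a colored circle. Conversely, take a class $\alpha\in H^3(G;\mathbb Q/\Z)$ which vanishes on $\tr_*H_3(Z_y)$. It satisfies (1) on the orbit of $y$, so it vanishes on every difference by Theorem \ref{thm:cocycle}. Such classes detect all non-zero elements of $H_3(G)/\tr_*H_3(Z_y)$. Hence every difference lies in $\tr_*H_3(Z_y)$.

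The last assertion follows from Lemma \ref{lem:knot}, because the cycle with region colors in $G_X$ determines $\Theta(\cA)$.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $G$ be any group, let $h^l=1$, and let $X=\Conj(h)$. Consider $l$-fold cyclic branched coverings of $S^3$. A class $\alpha\in H^3(G;A)$ is computed by an ordinary quandle $3$-cocycle if and only if $l\cdot\eta^*\alpha=0$ in $H^3(Z_h;A)$. The class $\Theta(\cA)$ is a function of $[C(\cS)]\in H^Q_3(X)$ if and only if $l\cdot\eta_*H_3(Z_h)=0$.
\end{corollary}
\begin{proof}
We have $\tr^*=l\eta^*$ and $\tr_*=l\eta_*$. Conjugation by $G$ is transitive on $X$ and acts trivially on the homology and cohomology of $G$. So the conditions at all points of $X$ are equivalent to the condition at $h$.
\end{proof}

\begin{example}
Let $G$ be the symmetric group $\mathfrak S_m$, let $h=(12)$ and let $l=2$.

For $m=4$, the element $(34)\in X$ fixes $h$. So Kabaya's assumption fails, by Remark \ref{rem:kabaya}. But $2$ annihilates the cohomology of $Z(h)\cong(\Z/2)^2$ in positive degrees. Hence every class $\alpha$, in every degree $n\geq3$, is computed by an ordinary quandle cocycle.

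For $m=5$, put $x=(34)$ and $x'=(45)$. In $G_X$ we have $xx'x=x'xx'$, and $x^2=x'^2$ is central. So $xx'^{-1}$ is an element of order $3$ in $Z_h$. Its image generates a Sylow $3$-subgroup of $\mathfrak S_5$, whose third homology injects into $H_3(\mathfrak S_5)$. Thus the shadow class of a knot does not determine $\Theta(\cA)$.

The second example also shows that the hypothesis of Theorem \ref{thm:cocycle} is not necessary in all dimensions. Let $\alpha\in H^7(\mathfrak S_5;\mathbb F_3)$ be the product of the generators of degrees $3$ and $4$. It is non-zero on the Sylow $3$-subgroup, hence on $Z_h$. But the pull-backs of its two factors to $\widehat C_2$ are invariant under the deck transformation. So they come from $S^7$ and vanish, and $\psi=0$ computes $\alpha$.
\end{example}

\subsection{Surface links}
\begin{theorem}\label{thm:surface}
Let $A$ be divisible and let $\alpha\in H^4(G;A)$. A quandle cocycle with region colors in $Y$ computes $\alpha$ if and only if, for every $y\in Y$, the class $\tr^*\alpha$ vanishes on the kernel of
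\[
k\cap{}:H_4(Z_y)\to H_1(Z_y;\pi_2(BX)).
\]
For $Y=X$, the same condition is equivalent to the existence of an ordinary quandle $4$-cocycle which computes $\alpha$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ordinary} it suffices to prove the first statement, and we may assume that $Y$ is one orbit. The condition is necessary by Proposition \ref{prop:indeterminacy}.

If it holds, then $\langle\alpha,\theta(\cdot)\rangle$ on $\Sigma_4$ factors through $\partial\Sigma_4\subset H_3^R(X;Y)$. Since $A$ is divisible, the resulting homomorphism extends to $H_3^R(X;Y)$. So a rack cocycle $\psi$ computes $\alpha$. Every class in $H_3(B_{G_X}X)$ is spherical, so $\psi(y\otimes z)=a\Psi(z)$ for every cycle $z\in R_3$.

We now use the projection of Litherland and Nelson \cite{LN},
\[
\pi(g;x_1,\dots,x_m)=(g)s_{x_1}(s_{x_2}-s_{x_1})\cdots(s_{x_m}-s_{x_{m-1}})\in R_m.
\]
It commutes with both actions of $G_X$ and kills degenerate chains, and $\pi u-u$ is always degenerate. We check that it is a chain map by induction, the cases $m\le1$ being clear. For every chain $v$ we have $\pi(v(s_{x'}-s_x))=\pi(v)(s_{x'}-s_x)$. If $u$ is a generator ending in $x$, then $us_x$ and $\partial(us_x)$ are degenerate. Hence
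\[
\pi\partial(us_{x'})=\pi(\partial u)(s_{x'}-s_x)+(-1)^{\deg u}\pi(u)(x'-x)=\partial\pi(us_{x'}).
\]
Therefore $\psi\pi$ is a quandle cocycle. It computes $\alpha$, because $\psi(y\otimes\pi z)=a\Psi(\pi z)=a\Psi(z)$.
\end{proof}

\section{Dijkgraaf--Witten invariants}
\label{sec:DW}
\subsection{Cyclic branched coverings}
Links in this section are non-empty. For a finite group $G$, a class $\alpha\in H^n(G;A)$ and a closed connected oriented $n$-manifold $M$, put
\[
\mathrm{DW}_\alpha(M)=\sum_{\lambda:\pi_1(M)\to G}\langle\lambda^*\alpha,[M]\rangle\in\Z[A].
\]
Let $l\geq2$ and $E=G\times\Z/l$. The $G$-equivariant permutations of $E$ which cover translations of $\Z/l$ form the wreath product $G\wr\Z/l$. Let $X_l(G)$ be the conjugacy class in this group of the shift $h:(g,j)\mapsto(g,j+1)$. It consists of the permutations $(g,j)\mapsto(gg_j,j+1)$ with $g_0\cdots g_{l-1}=1$. So $E$ is a covering datum for $X_l(G)$. For example, $X_2(\Z/p)$ is the dihedral quandle of order $p$.

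The quandle $X_l(G)$ generates the kernel of the homomorphism $G\wr\Z/l\to G^{\mathrm{ab}}$ which multiplies the coordinates. The centralizer of $h$ is $G\times\langle h\rangle$, with $G$ embedded diagonally. Hence $X_l(G)$ is connected if $l$ is prime to $|G^{\mathrm{ab}}|$. Projecting the centralizer to $G$, we obtain a homomorphism $\delta:Z_h\to G$ with central kernel and with image $\{g\mid g^l\in[G,G]\}$. The projection $E\to G$ shows that
\begin{equation}\label{eq:wreath}
\tr^*\alpha|_{Z_h}=l\cdot\delta^*\alpha.
\end{equation}
As in Corollary \ref{cor:conj}, the obstruction vanishes at every point of $X_l(G)$ if it vanishes at $h$.

\begin{theorem}\label{thm:DW}
For every finite group $G$, every $\alpha\in H^n(G;A)$ and every link in $S^n$,
\[
|G|^{l-1}\,\mathrm{DW}_\alpha(\widehat C_l)=\sum_{\cA}a\Psi(C(\cS))\in\Z[A].
\]
Here $\cA$ runs over the $X_l(G)$-colorings, and the regions are colored by $G\wr\Z/l$ with outer color $1$. If $G$ is abelian, then $a\Psi$ can be replaced by an ordinary quandle $n$-cocycle of $X_l(G)$, with region colors in $X_l(G)$.
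\end{theorem}
\begin{proof}
An $X_l(G)$-coloring is the monodromy of a principal $G$-bundle on $\widehat C_l$ which is trivialized at the $l$ points over $\infty$. So each homomorphism $\pi_1(\widehat C_l)\to G$ arises from exactly $|G|^{l-1}$ colorings. The formula now follows from Theorem \ref{thm:cycle}.

If $G$ is abelian, the image of $\delta$ is abelian of exponent dividing $l$. By the K\"unneth and universal coefficient theorems, $l$ annihilates its cohomology in positive degrees. So (\ref{eq:wreath}) vanishes, and Theorem \ref{thm:cocycle} applies.
\end{proof}

\subsection{Necessity for state sums}
Now let $n=3$ and $A=U(1)$, and take sums in $\mathbb C$. For a finite quandle $X$ with any covering datum, put
\[
I_\alpha(L)=\sum_{\cA}\langle\alpha,\Theta(\cA)\rangle.
\]
For a finite connected quandle $X'$ and a cocycle $\psi$ on $C_2^Q(X';X')$, the \emph{shadow cocycle invariant} is the sum $I_\psi(L)=\sum_{\cA}\psi(C(\cS))$ over the $X'$-colorings. The class $[C(\cS)]\in H_2^Q(X';X')$ is invariant under Reidemeister moves and independent of the outer color \cite[\S4]{IK}. These invariants include the coloring numbers and the invariants of ordinary $2$- and $3$-cocycles.

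We call $X$ \emph{simple} if it is a conjugacy class generating a finite group $H$, and every non-trivial normal subgroup of $H$ is transitive on $X$. Examples are the non-trivial classes in a non-abelian finite simple group $G$, the quandles $X_l(G)$ for such $G$, and the odd classes in $\mathfrak S_m$ for $m\geq5$.

\begin{theorem}\label{thm:statesum}
Let $X$ be simple, let $x\in X$ and let $\alpha\in H^3(G;U(1))$. The following are equivalent.
\begin{enumerate}
\item The class $\tr^*\alpha$ is trivial on $Z_x$.
\item $I_\alpha$ is the shadow cocycle invariant of an ordinary quandle $3$-cocycle of $X$.
\item $I_\alpha$ is a polynomial, with complex coefficients, in shadow cocycle invariants of finite connected quandles.
\end{enumerate}
\end{theorem}

We need two lemmas. In the second, the braid group acts on tuples of elements of a quandle, with a generator acting on two adjacent entries by $(q,q')\mapsto(q',q*q')$. Its proof uses the block moves of Conway and Parker, see \cite[Appendix]{FV}.

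\begin{lemma}\label{lem:section}
Let $X$ be simple, and let $X'$ be a quandle with $|X'|\le|X|$. Every subquandle $Q\subset X'\times X$ which projects onto $X$ contains the graph of a homomorphism $\phi:X\to X'$.
\end{lemma}
\begin{proof}
For $(x',x)\in Q$, consider the element $(*x',x)$ of $\mathrm{Aut}(X')\times H$. These elements generate a group $\Gamma$ which projects onto $H$. So $N=\{g\mid(1,g)\in\Gamma\}$ is normal in $H$. If $N\neq1$, then $Q$ contains a set $\{x'\}\times X$, and we take $\phi$ to be constant. If $N=1$, then $x'$ determines $x$ for $(x',x)\in Q$. Hence $|Q|\le|X'|\le|X|$, and $Q\to X$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:braid}
For a finite quandle $Q'$ and $j\geq1$, there is an integer $m$ with the following property. Suppose that a tuple in $Q'$ has a subsequence consisting of $m$ copies of $q_1$, followed by $m$ copies of $q_2$, and so on up to $q_r$. Then braids carry it to tuples beginning with any $j$ prescribed elements of the subquandle generated by $q_1,\dots,q_r$.
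\end{lemma}
\begin{proof}
An entry does not change when it is moved over its neighbors. So any subsequence can be brought to the front. Choose $e>0$ with $q*(q')^{e}=q$ for all $q,q'\in Q'$, and put $m=je+1$.

A block of $e$ equal entries can be moved over another entry without changing either of them. If it is moved under an entry $q'$, then $q'$ does not change, and the value of the block is acted on by $(q')^{\pm1}$. Keep one copy of each $q_i$ in reserve. These moves let us act on any block by any word in the $q_i$. Every element of the subquandle is obtained in this way from some $q_i$. So we can make $j$ blocks with the prescribed values, arrange them in order, and bring one entry of each to the front.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:statesum}]
By Theorem \ref{thm:cocycle}, (1) implies (2), and (2) clearly implies (3). Assume (3).

A product of shadow cocycle invariants is a shadow cocycle invariant of the product quandle, which is connected. So $I_\alpha$ is a linear combination of shadow cocycle invariants. All these invariants are multiplicative under split union, and so is $I_\alpha$ by Theorem \ref{thm:cycle}. Distinct non-zero multiplicative functions on a semigroup are linearly independent. Hence $I_\alpha=I_\psi$ for a single pair $(X',\psi)$. Evaluating on the unknot gives $|X'|=|X|$.

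Suppose that (1) fails. By Proposition \ref{prop:indeterminacy}, there is a shadow colored link with $[C(\cS)]=0$ in $H_2^Q(X;X)$ and $\langle\alpha,\Theta(\cA)\rangle\neq1$. Present it as the closure of a braid $\gamma$ on $j$ strands, colored by a tuple $\mathbf u\in X^j$ which $\gamma$ fixes.

For any number $d$ of strands, fix the color of the leftmost region, and weight the crossings of a colored braid by the cocycle $a\Psi$. This defines a unitary monomial representation of the braid group on $\mathbb C[X^d]$, whose character is $I_\alpha$ of the closure. In the same way $\psi$ defines a representation on $\mathbb C[X'^d]$. The characters agree, so there is an invertible intertwiner $J$. The set of pairs $(\mathbf x',\mathbf x)\in(X'\times X)^d$ at which the matrix of $J$ is non-zero is invariant under braids. If a braid fixes such a pair, then its weights at $\mathbf x$ and at $\mathbf x'$ are equal.

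Take $m$ from Lemma \ref{lem:braid} for $X'\times X$ and $j$. Let $\mathbf x$ consist of consecutive runs of $m|X'|$ copies of each element of $X$. Choose $\mathbf x'$ so that $J$ is non-zero at $(\mathbf x',\mathbf x)$. In each run, some element of $X'\times X$ occurs at least $m$ times. These elements generate a subquandle which projects onto $X$. It contains the graph of a homomorphism $\phi:X\to X'$ by Lemma \ref{lem:section}. By Lemma \ref{lem:braid}, we may assume that $\mathbf x$ begins with $\mathbf u$ and that $\mathbf x'$ begins with $\phi(\mathbf u)$.

Now $\gamma$, acting on the first $j$ strands, fixes this pair. Its weight at $\mathbf x$ is $\langle\alpha,\Theta(\cA)\rangle\neq1$. Its weight at $\mathbf x'$ is $\langle\psi,\phi_*[C(\cS)]\rangle=1$, since the outer color is irrelevant. This is a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be a non-abelian finite simple group with $H_2(G)=0$, and let $\alpha\in H^3(G;U(1))$. The complex valued link invariant $\mathrm{DW}_\alpha(\widehat C_l)$ is a polynomial in shadow cocycle invariants of finite connected quandles if and only if the order of $\alpha$ divides $l$.
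\end{corollary}
\begin{proof}
The homomorphism $\delta:Z_h\to G$ is a central extension. It splits because $H_1(G)=H_2(G)=0$. Now use (\ref{eq:wreath}) and Theorems \ref{thm:DW} and \ref{thm:statesum}.
\end{proof}

\begin{example}
In Theorem \ref{thm:statesum}, ``simple'' cannot be replaced by ``finite and connected''. We use the familiar duality of abelian gauge fields. Let $G=(\Z/5)^2\rtimes\{\pm1\}$ and $G'=\Z/25\rtimes\{\pm1\}$. The coordinates $u,v:G\to\Z/5$ are $1$-cocycles twisted by the sign. Let $\alpha=\exp(2\pi\sqrt{-1}\,(u\cup\beta v)/5)$, where $\beta$ is the twisted Bockstein homomorphism.

Fix a closed connected oriented $3$-manifold $M$ and a homomorphism $\pi_1(M)\to\{\pm1\}$. Let $N$ be the number of twisted $1$-cocycles $\pi_1(M)\to\Z/5$. For a given cocycle $v$, Poincar\'e duality shows that the sum of the weights over $u$ is $N$ if $\beta v=0$, and is $0$ otherwise. This is also the number of lifts of $v$ to a cocycle with values in $\Z/25$. Hence $\mathrm{DW}_\alpha(M)=|\mathrm{Hom}(\pi_1(M),G')|$. So $I_\alpha$ for $X=X_3(G)$ is the number of $X_3(G')$-colorings. Both quandles are connected.

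However, the obstruction is non-trivial. The restriction of $\alpha$ to the group generated by $g=(1,1)\in(\Z/5)^2$ has order $5$. Let $g_i\in G^3$ have $g$ in the $i$-th place and the identity elsewhere. It lies in the group generated by $X$, and is inverted by an element of that group. Since $G_X$ is a central extension of that group, the commutator of lifts of these two elements is a lift of $g_i^{-2}$ of order $5$. So each $g_i$ has a lift of order $5$. The three lifts have central commutators, so their product has order $5$. This product lies in $Z_h$, and $\delta$ sends it to $g$. By (\ref{eq:wreath}), $\tr^*\alpha$ is non-trivial on $Z_h$.
\end{example}

\end{document}
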